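\documentclass[12pt,reqno]{amsart}

\usepackage{enumitem}
\setlist{leftmargin=30pt}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\darrow}{\!\downarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cmp}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Reversing Embeddings of Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

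\begin{abstract}
Kleene's second model embeds into van Oosten's model, which embeds into
Scott's graph model. Lutz, Shafer, and Terwijn showed that there are no
embeddings in the opposite direction. We prove that for the relativized
models, one Turing jump is exactly what is needed to reverse either
embedding, or both at once. Relative to a Turing ideal, they can be
reversed if and only if the ideal is countable and closed under the
jump. We also determine when an arbitrary relativization of the graph
model embeds into each of the other models. Embeddability between two
graph models is governed by a single reduction precisely when the first
oracle has cototal degree.
\end{abstract}


\maketitle

\section{Introduction}

This paper is about embeddings between four standard partial combinatory
algebras (pcas): Kleene's models $\K_1$ and $\K_2$, van Oosten's model
$\B$~\cite{vanOosten1999}, and Scott's graph model $\G$~\cite{Scott}.
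By Shafer and Terwijn~\cite{ST} and Golov and Terwijn~\cite{GT}, each of
these embeds into the next, also relative to any oracle~$X$:
\begin{equation}\label{chain}
\K_1^X \emb \K_2^X \emb \B^X \emb \G^{X\oplus\cmp X}.
\end{equation}
Golov and Terwijn showed that $\B^X\not\emb\K_2^X\not\emb\K_1^X$.
Recently Lutz, Shafer, and Terwijn~\cite{LST} proved that
\begin{equation}\label{known}
\B\not\emb\K_2, \qquad \G\not\emb\B, \qquad
\G^{X\oplus\cmp X}\not\emb\B^X \text{ for every } X.
\end{equation}
For the first step of \eqref{chain} they also obtained an exact result
\cite[Theorem~4.8]{LST}, the forward implication being due to~\cite{GT}:
\begin{equation}\label{K2K1}
\K_2^X\emb\K_1^Y \iff X'\leq_T Y.
\end{equation}

We give the sharp forms of \eqref{known}. The main one is that for all
$X$ and $Y$,
\[
\B^X\emb\K_2^Y \iff \G^{X\oplus\cmp X}\emb\B^Y \iff
\G^{X\oplus\cmp X}\emb\K_2^Y \iff X'\leq_T Y.
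\]
Thus the last two steps of \eqref{chain} cost one jump each to reverse,
and only one jump together. For an arbitrary $\G^X$, the enumeration
jump takes the place of the Turing jump (Theorem~\ref{thm:main}).
Next, if the models are relativized to a Turing ideal, then either step
can be reversed if and only if the ideal is countable and closed under
the jump (Theorem~\ref{thm:ideals}). All three statements in
\eqref{known} are special cases of this.

Together with earlier work, this gives an exact criterion for fifteen of
the sixteen pairs of relativized models (Theorem~\ref{thm:table}).
The remaining relation is $\G^X\emb\G^Y$. We prove that it is equivalent
to $X\leq_e Y$ for all $Y$ exactly when $X$ has cototal degree, and that
for some $X$ it cannot be expressed even by a countable disjunction of
reductions to $Y$ (Section~\ref{sec:GG}).

Let us fix the definitions. A {\em pca\/} is a set $\A$ with a partial
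binary operation, written $ab$ or $a\cdot b$ and associating to the left,
that is combinatory complete. This means that for each term
$t(x_1,\ldots,x_n,x)$ over $\A$ there is a $b\in\A$ with
$ba_1\cdots a_n\darrow$ and $ba_1\cdots a_na\simeq t(a_1,\ldots,a_n,a)$
for all $a_1,\ldots,a_n,a\in\A$.

We use the codings of the models from~\cite{LST}.
The pca $\K_1^X$ is $\omega$ with $n\cdot m=\Phi^X_n(m)$.
The elements of $\B$ are the partial functions on $\omega$, with
\[
f\cdot g=\Phi^{f\oplus g}_{f(0)}.
\]
Here a computation diverges as soon as it asks for an undefined value of
$f$ or $g$, including $f(0)$. The pca $\K_2$ consists of the total
functions, and $f\cdot g$ is defined in $\K_2$ when it is total.
Restricting to (partial) $X$-computable functions gives $\K_2^X$
and~$\B^X$. Finally, $\G$ is $\mathcal P(\omega)$ with
\[
A\cdot B=\{n\mid \exists u\,(\la n,u\ra\in A\wedge D_u\subseteq B)\},
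\]
where $D_u$ is the $u$th finite set. This operation is monotone in both
arguments. We have $A\leq_e X$ if and only if $A=W_e\cdot X$ for some
c.e.\ set $W_e$. The sets $A\leq_e X$ form the sub-pca $\G^X$, and
$\E=\G^\emptyset$ is the pca of c.e.\ sets.

We will often use two standard ways of producing elements. For every
Turing functional $\Psi$ there is a $c\in\K_2^Y$ with
$cfg\simeq\Psi^{Y\oplus f\oplus g}$ for all total $f$ and~$g$.
If $R\leq_e Y$ is a set of triples $(u,v,n)$, then
$C=\{\la\la n,v\ra,u\ra\mid (u,v,n)\in R\}$ is in $\G^Y$ and satisfies
\begin{equation}\label{binary}
CAB=\{n\mid\exists u,v\,((u,v,n)\in R\wedge D_u\subseteq A\wedge
D_v\subseteq B)\}.
\end{equation}
Also, for $A\subseteq B$ in $\G^X$ there is a $C\in\G^X$ with
\begin{equation}\label{switch}
C\cdot\emptyset=A \quad\text{and}\quad C\cdot\omega=B,
\end{equation}
namely $C=\{\la n,u\ra\mid n\in A\vee(n\in B\wedge D_u\neq\emptyset)\}$.

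\begin{definition}
An {\em embedding\/} $F:\A\emb\M$ of pcas is an injective map such that
$F(a)F(b)\darrow=F(ab)$ whenever $ab\darrow$.
\end{definition}

These are the weak embeddings of~\cite{LST}, and we consider no others.
To construct one, it suffices to find names for the elements of $\A$ on
which $\M$ can compute the application. The proof uses a pairing trick
known from the lambda calculus (cf.\ Barendregt
\cite[Chapter~6]{Barendregt}), in place of the appeals to the recursion
theorem in \cite{GT,LST}.

\begin{lemma}\label{lem:names}
Let $\A$ and $\M$ be pcas, let $N:\A\to\M$ be injective, and let $c\in\M$
satisfy $c\,N(a)N(b)\darrow=N(ab)$ whenever $ab\darrow$.
Then $\A\emb\M$.
\end{lemma}
\begin{proof}
By combinatory completeness there are $p,m,r\in\M$ such that for all
$x,y,z\in\M$,
\[
pxy\darrow,\qquad pxyz\simeq zxy,\qquad mzyx\simeq pz(cxy),\qquad rxy=y.
\]
Put $F(a)=p\,m\,N(a)$. Since $F(a)\,r=N(a)$, the map $F$ is injective.
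If $ab\darrow$, then
\begin{align*}
F(a)F(b)&\simeq F(b)\,m\,N(a)\simeq m\,m\,N(b)\,N(a)\\
&\simeq p\,m\,(c\,N(a)N(b))=F(ab).\qedhere
\end{align*}
\end{proof}

For instance, the first embedding in \eqref{chain} is obtained by naming
a number by a constant function, and the third by naming a partial
function by its graph, with a c.e.\ set $c$ given by \eqref{binary}.
The second is the inclusion.

For background on computability theory see Odifreddi~\cite{Odifreddi}.
Partial functions are identified with their graphs when we write
$f\subseteq g$. Recall that $A\leq_e Y\oplus\cmp Y$ if and only if $A$ is
c.e.\ in~$Y$. We put
\[
K_X=\{\la e,n\ra\mid n\in W_e\cdot X\}
\quad\text{and}\quad X^\diamond=\cmp{K_X}.
\]
The set $X^\diamond$ is the {\em skip\/} of $X$ from Andrews et
al.~\cite{cototal}, and $K_X\oplus X^\diamond$ is the enumeration jump
of~$X$. We have $K_X\equiv_e X$ and $K_{X\oplus\cmp X}\equiv_T X'$, and
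$X^\diamond\not\leq_e X$ by diagonalization. If $A\leq_e X$ then
$\cmp A\leq_m X^\diamond$.

\section{Nonembeddings}

In this section we prove the necessary conditions on the oracles.
As in \cite{GT,LST}, the starting point is that embeddings between the
relativized models are automatically effective.
Call a sequence $(a_n)_{n\in\omega}$ {\em uniform\/}
\begin{itemize}
\item in $\K_1^X$, if $n\mapsto a_n$ is $X$-computable,
\item in $\K_2^X$ or $\B^X$, if $(n,x)\mapsto a_n(x)$ is partial
$X$-computable,
\item in $\G^X$, if $\{\la n,x\ra\mid x\in a_n\}\leq_e X$.
\end{itemize}

\begin{lemma}\label{lem:uniform}
An embedding $F$ of one of $\K_1^X,\K_2^X,\B^X,\G^X$ into one of
$\K_1^Y,\K_2^Y,\B^Y,\G^Y$ takes uniform sequences to uniform sequences.
\end{lemma}
\begin{proof}
Let $(a_n)$ be uniform. Write $\hat n$ for the number $n$, the constant
function $n$, or the set $\{n\}$, according to the domain of~$F$.
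In each case the domain has elements $q$ and $t$ with
$q\hat n=\widehat{n+1}$ and $t\hat n=a_n$ for all~$n$. Hence
\[
F(a_n)=F(t)\bigl(F(q)(\cdots(F(q)F(\hat 0))\cdots)\bigr),
\]
with $n$ occurrences of $F(q)$ and all applications defined.
In $\K_1^Y$ this term can be evaluated using~$Y$. In the other three
models, an index relative to $Y$ for a product can be computed from
indices for the factors, so we can compute an index for $F(a_n)$
from~$n$.
\end{proof}

Application in $\B$ is sequential: $(f_0f_1\cdots f_m)(x)$ is computed by
a deterministic machine that queries $f_0,\ldots,f_m$ and waits for each
answer. Suppose that this computation converges to $y$, and let
$\sigma_i\subseteq f_i$ be the finite part of $f_i$ that it queries.
We call $(\sigma_0,\ldots,\sigma_m)$ its {\em use}. It has two
properties.
\begin{enumerate}[label={\rm (U\arabic*)}]
\item If $\sigma_i\subseteq g_i$ for all $i$, then
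$(g_0\cdots g_m)(x)=y$. In particular, application is monotone.
\item If $g_i\subseteq f_i$ for all $i$ and $(g_0\cdots g_m)(x)\darrow$,
then $\sigma_i\subseteq g_i$ for all~$i$.
\end{enumerate}

Case~1 of the next proof is the argument for the monotone case in
\cite[Theorem~2.2]{LST}. Case~2 is what allows us to treat oracles that
are not of the form $X\oplus\cmp X$.

\begin{lemma}\label{lem:incomparable}
If $F:\E\emb\B$, then neither of $F(\emptyset)$ and $F(\omega)$ extends
the other.
\end{lemma}
\begin{proof}
Put $u=F(\emptyset)$ and $w=F(\omega)$. We show that either inclusion
implies the other, which contradicts the injectivity of~$F$.

{\em Case 1.\/} Suppose that $u\subseteq w$. Take $U\in\E$ with
$UAB=A\cup B$ for all $A$ and~$B$. Let $w(x)=y$, and let
$(\sigma_0,\sigma_1,\sigma_2)$ be the use of $(F(U)ww)(x)=y$. Since
$F(U)uw=F(U)wu=w$, (U2) gives $\sigma_1\subseteq u$ and
$\sigma_2\subseteq u$. By (U1), $u(x)=(F(U)uu)(x)=y$.
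So $w\subseteq u$.

{\em Case 2.\/} Suppose that $w\subseteq u$. Take $I\in\E$ with $IA=A$
for all $A$, and by \eqref{switch} take $C\in\E$ with
$C\emptyset=\emptyset$ and $C\omega=I$. Then
\[
F(I)=F(C)w\subseteq F(C)u=u.
\]
From $\emptyset\cdot\emptyset=I\cdot\emptyset=\emptyset\cdot\omega=\emptyset$
we get $uu=F(I)u=uw=u$. Let $u(x)=y$, and let $(\sigma_0,\sigma_1)$ be
the use of $(uu)(x)=y$. Applying (U2) to $F(I)u$ and to $uw$ gives
$\sigma_0\subseteq F(I)$ and $\sigma_1\subseteq w$. By (U1),
$w(x)=(F(I)w)(x)=y$. So $u\subseteq w$.
\end{proof}

The proof of the following proposition uses the coding method of
\cite{ST,GT}. We claim no novelty for (i)--(iii), which are included for
completeness.

\begin{proposition}\label{prop:lower}
Let $X$ and $Y$ be any sets.
\begin{enumerate}[label={\rm (\roman*)}]
\item If $\K_1^X\emb\G^Y$ then $X\oplus\cmp X\leq_e Y$.
\item If $\B^X\emb\K_2^Y$ then $X'\leq_T Y$.
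\item If $\B^X\emb\K_1^Y$ then $X''\leq_T Y$.
\item If $\G^X\emb\B^Y$ then $K_X\leq_T Y$.
\item If $\G^X\emb\K_1^Y$ then $(K_X)'\leq_T Y$.
\item If $F:\G^X\emb\G^Y$ and $X\not\leq_e Y$, then
$F(\omega)\subsetneq F(\emptyset)$ and $X^\diamond\leq_e Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each part we call the embedding $F$ and apply
Lemma~\ref{lem:uniform}.

(i) Choose $i\in\{0,1\}$ and $x\in F(i)\setminus F(1-i)$. Let $a_n=i$ if
$n\in X\oplus\cmp X$ and $a_n=1-i$ otherwise. Then
$X\oplus\cmp X=\{n\mid x\in F(a_n)\}\leq_e Y$.

(ii) Let $a_n$ be the zero function if $n\in X'$ and the empty function
otherwise. The images of these two functions are total and differ at
some $x$. So the $Y$-computable function $n\mapsto F(a_n)(x)$
decides~$X'$.

(iii) Let $a_n$ be the zero function restricted to the domain of
$\Phi^X_n$. Then $\Phi_n^X$ is total if and only if the number $F(a_n)$
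is the image of the zero function, and $Y$ can decide this.

(iv) Let $a_n=\omega$ if $n\in K_X$ and $a_n=\emptyset$ otherwise.
By Lemma~\ref{lem:incomparable} there is a pair
$(x,y)\in F(\omega)\setminus F(\emptyset)$, and so
$K_X=\{n\mid F(a_n)(x)\darrow=y\}$ is c.e.\ in~$Y$. By the same lemma
there is a pair in $F(\emptyset)\setminus F(\omega)$, which shows that
$\cmp{K_X}$ is c.e.\ in~$Y$.

(v) Let $A_n$ be the set of binary strings $\sigma$ with
$\Phi_n^\sigma(n)\darrow$ and $\sigma^{-1}(1)\subseteq K_X$. Let $B_n$ be
the set of $\sigma\in A_n$ such that $\sigma^{-1}(0)$ meets $K_X$.
Both sequences are uniform in $\G^X$. The set $A_n\setminus B_n$ consists
of the initial segments $\sigma$ of $K_X$ with $\Phi_n^\sigma(n)\darrow$.
So $n\in(K_X)'$ if and only if $F(A_n)\neq F(B_n)$.

(vi) Take $a_n$ as in (iv). If there were an
$x\in F(\omega)\setminus F(\emptyset)$, we would have
$X\leq_e K_X=\{n\mid x\in F(a_n)\}\leq_e Y$. Hence
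$F(\omega)\subsetneq F(\emptyset)$. For
$x\in F(\emptyset)\setminus F(\omega)$ we then have
$X^\diamond=\{n\mid x\in F(a_n)\}\leq_e Y$.
\end{proof}

\section{Embedding $\G^X$ into $\K_2^Y$}\label{sec:main}

We now show that the bounds (ii) and (iv) of
Proposition~\ref{prop:lower} are attained. If $K_X\leq_T Y$, then the
characteristic function of every $A\in\G^X$ lies in $\K_2^Y$. It cannot
serve as a name for $A$, because in general no finite parts of the
characteristic functions of $A$ and $B$ show that $n\notin AB$.
Instead we name $A$ by recording which members of a fixed countable
family of sets contain it. The family is chosen so that every upper bound
for $AB$ in the family is witnessed by one upper bound for $A$ and one
for~$B$.

\begin{definition}
A {\em family\/} is a sequence $Z=(Z_i)_{i\in\omega}$ of subsets of
$\omega$ such that $Z_{2n}=\omega\setminus\{n\}$ for all~$n$.
It is {\em interpolating for $X$\/} if for all $A,B\in\G^X$ and all~$k$,
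\begin{equation}\label{interpolate}
AB\subseteq Z_k\;\Longrightarrow\;
\exists i,j\,(A\subseteq Z_i\wedge B\subseteq Z_j\wedge
Z_iZ_j\subseteq Z_k).
\end{equation}
A {\em statement\/} is a formal inclusion of one of the forms
\[
W_aX\subseteq Z_i \qquad\text{or}\qquad Z_iZ_j\subseteq Z_k.
\]
We identify the statements with the natural numbers by a computable
bijection. The set of statements that are true of $X$ and the family $Z$
is denoted by $T_X(Z)$.
\end{definition}

\begin{lemma}\label{lem:family}
Let $Z$ be interpolating for $X$.
\begin{enumerate}[label={\rm (\roman*)}]
\item If $T_X(Z)\leq_e Y$ then $\G^X\emb\G^Y$.
\item If $T_X(Z)\leq_T Y$ then $\G^X\emb\K_2^Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $A\in\G^X$ let $N(A)=\{i\mid A\subseteq Z_i\}$. Then
$N(A)\leq_m T_X(Z)$. Since $n\in A$ if and only if $2n\notin N(A)$, the
map $N$ is injective. By \eqref{interpolate} and the monotonicity of
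application,
\begin{equation}\label{positive}
k\in N(AB)\iff\exists i\in N(A)\,\exists j\in N(B)\;
(Z_iZ_j\subseteq Z_k).
\end{equation}
If $T_X(Z)\leq_e Y$, then \eqref{binary} and \eqref{positive} give a
$C\in\G^Y$ with $C\,N(A)N(B)=N(AB)$ for all $A,B\in\G^X$. So (i) follows
from Lemma~\ref{lem:names}.

Now suppose that $T_X(Z)\leq_T Y$, and view $N(A)$ as an element of
$\K_2^Y$ through its characteristic function. By the definition of
application,
\begin{equation}\label{negative}
k\notin N(AB)\iff\exists n,u\,(\la n,u\ra\in A\wedge D_u\subseteq B
\wedge n\notin Z_k).
\end{equation}
The sets $A$ and $B$ can be read off from $N(A)$ and $N(B)$. Also $Y$
computes $Z$, because $n\in Z_k$ is expressed by the statement
$\{n\}\subseteq Z_k$. So with oracle $Y\oplus N(A)\oplus N(B)$ we can
search simultaneously for witnesses to the right-hand sides of
\eqref{positive} and \eqref{negative}. Exactly one search succeeds, and
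this decides whether $k\in N(AB)$. The procedure does not depend on $A$
and $B$, so it is represented by an element of $\K_2^Y$, and
Lemma~\ref{lem:names} gives~(ii).
\end{proof}

It remains to construct an interpolating family with
$T_X(Z)\leq_T K_X$. We follow the proof of the low basis theorem of
Jockusch and Soare~\cite{JS}, using $\Pi^0_1$ classes relative to an
enumeration oracle in the sense of Miller and Soskova (see~\cite{GKMS}).
The low basis theorem is also the tool in the proof of \eqref{K2K1}
in~\cite{LST}, where it provides total extensions of partial
applications.

Fix $X$. The families form a compact subspace of
$2^{\omega\times\omega}$. For a finite set $E$ of statements, let $[E]$
be the set of families $Z$ with $E\subseteq T_X(Z)$, and call $E$
{\em consistent\/} if $[E]\neq\emptyset$. Let $R_{\la a,b,k\ra}$ be the
requirement that \eqref{interpolate} holds for $A=W_aX$, $B=W_bX$,
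and~$k$.

\begin{lemma}\label{lem:conditions}
\begin{enumerate}[label={\rm (\roman*)}]
\item Every $[E]$ is closed, and the set of consistent $E$ is
$m$-reducible to $X^\diamond$.
\item Given $s$ and a consistent $E$, we can find, computably in $K_X$, a
consistent $E'\supseteq E$ such that every $Z\in[E']$ satisfies $R_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The statement $W_aX\subseteq Z_i$ fails if and only if $n\notin Z_i$
for some $n\in W_aX$. The statement $Z_iZ_j\subseteq Z_k$ fails if and
only if there are $n$ and $u$ with $\la n,u\ra\in Z_i$,
$D_u\subseteq Z_j$, and $n\notin Z_k$. Each such witness determines a
clopen set of families. So the complement of $[E]$ is the union of a
collection of clopen sets that is enumeration reducible to $X$, uniformly
in~$E$. By compactness, $E$ is inconsistent if and only if finitely many
members of this collection cover the space. It is decidable whether
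finitely many given clopen sets do so. Hence the set of inconsistent $E$
is enumeration reducible to $X$, and its complement is $m$-reducible
to~$X^\diamond$.

(ii) Let $s=\la a,b,k\ra$. Take distinct odd numbers $i,j\neq k$ such
that $Z_i$ and $Z_j$ are not mentioned in $E$, and let
\[
E^+=E\cup\{\,W_aX\subseteq Z_i,\ W_bX\subseteq Z_j,\
Z_iZ_j\subseteq Z_k\,\}.
\]
By (i), $K_X$ decides whether $E^+$ is consistent. If it is, let
$E'=E^+$. If it is not, let $E'=E$. In the second case no $Z\in[E]$
satisfies $(W_aX)(W_bX)\subseteq Z_k$, since from such a $Z$ we would
obtain a member of $[E^+]$ by replacing $Z_i$ with $W_aX$ and $Z_j$ with
$W_bX$. So $R_s$ holds vacuously on~$[E]$.
\end{proof}

\begin{lemma}\label{lem:low}
For every $X$ there is a family $Z$ that is interpolating for $X$ and
satisfies $T_X(Z)\leq_T K_X$.
\end{lemma}
\begin{proof}
We define a $K_X$-computable sequence
$\emptyset=E_0\subseteq E_1\subseteq\cdots$ of consistent sets. Let
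$E_{2s+1}=E_{2s}\cup\{s\}$ if this is consistent, and $E_{2s+1}=E_{2s}$
otherwise. Obtain $E_{2s+2}$ by applying
Lemma~\ref{lem:conditions}(ii) to $s$ and $E_{2s+1}$. By compactness
there is a $Z\in\bigcap_s[E_s]$, and this $Z$ satisfies every~$R_s$.
If $s\in E_{2s+1}$, then $s\in T_X(Z)$. If $s\notin E_{2s+1}$, then the
statement $s$ fails throughout $[E_{2s}]$, so $s\notin T_X(Z)$.
Hence $T_X(Z)\leq_T K_X$.
\end{proof}

\begin{theorem}\label{thm:main}
For all sets $X$ and $Y$,
\[
\G^X\emb\K_2^Y\iff\G^X\emb\B^Y\iff K_X\leq_T Y.
\]
Moreover, each of $\B^X\emb\K_2^Y$, $\G^{X\oplus\cmp X}\emb\B^Y$, and
$\G^{X\oplus\cmp X}\emb\K_2^Y$ is equivalent to $X'\leq_T Y$.
\end{theorem}
\begin{proof}
If $K_X\leq_T Y$, then $\G^X\emb\K_2^Y$ by Lemmas~\ref{lem:low}
and~\ref{lem:family}(ii). This implies $\G^X\emb\B^Y$, which implies
$K_X\leq_T Y$ by Proposition~\ref{prop:lower}(iv). The claims about
$\G^{X\oplus\cmp X}$ follow because $K_{X\oplus\cmp X}\equiv_T X'$.
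Finally, if $X'\leq_T Y$ then $\B^X\emb\G^{X\oplus\cmp X}\emb\K_2^Y$, and
the converse is Proposition~\ref{prop:lower}(ii).
\end{proof}

\section{Relativized embeddings}

Golov and Terwijn~\cite{GT} began the systematic description of
embeddings between the relativized models by reductions between their
oracles. The next theorem combines Theorem~\ref{thm:main} with the
remaining cases. The entries that we claim as new are the three given by
Theorem~\ref{thm:main}. For the others compare \cite{ST,GT,LST}.

\begin{theorem}\label{thm:table}
For all $X$ and $Y$, the model labeling a row of the following table
embeds into the model labeling a column if and only if the corresponding
condition holds.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 & \K_1^Y & \K_2^Y & \B^Y & \G^Y\\ \hline
\K_1^X & X\leq_T Y & X\leq_T Y & X\leq_T Y & X\oplus\cmp X\leq_e Y\\
\K_2^X & X'\leq_T Y & X\leq_T Y & X\leq_T Y & X\oplus\cmp X\leq_e Y\\
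\B^X & X''\leq_T Y & X'\leq_T Y & X\leq_T Y & X\oplus\cmp X\leq_e Y\\
\G^X & (K_X)'\leq_T Y & K_X\leq_T Y & K_X\leq_T Y &
\text{\rm (Section~\ref{sec:GG})}
\end{array}
\]
\end{theorem}
\begin{proof}
Consider first the nine conditions on or above the diagonal. Composing a
given embedding with \eqref{chain}, we get
$\K_1^X\emb\G^{Y\oplus\cmp Y}$ in the first three columns and
$\K_1^X\emb\G^Y$ in the last. So the conditions are necessary by
Proposition~\ref{prop:lower}(i). They are sufficient by \eqref{chain},
since each model embeds into its relativization to a stronger oracle.
For $\K_1$ this follows from Lemma~\ref{lem:names} with $N$ the identity,
and for the other models it is an inclusion.

In view of \eqref{K2K1} and Theorem~\ref{thm:main}, only the last two
entries of the first column remain. These are necessary by
Proposition~\ref{prop:lower}(iii) and~(v). If $(K_X)'\leq_T Y$, then $Y$
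decides whether $W_aX=W_bX$. So Lemma~\ref{lem:names} applies with $N(A)$
the least $a$ such that $A=W_aX$, and gives $\G^X\emb\K_1^Y$.
In particular, $X''\leq_T Y$ implies
$\B^X\emb\G^{X\oplus\cmp X}\emb\K_1^Y$.
\end{proof}

The full models and their relativizations have a common generalization.
A {\em Turing ideal\/} is a nonempty class $\I\subseteq\mathcal P(\omega)$
that is closed under joins and closed downward under $\leq_T$.
It determines the pcas
\[
\K_2^\I=\bigcup_{X\in\I}\K_2^X,\qquad
\B^\I=\bigcup_{X\in\I}\B^X,\qquad
\G^\I=\bigcup_{X\in\I}\G^{X\oplus\cmp X}.
\]
By the remark after Lemma~\ref{lem:names} we have
$\K_2^\I\emb\B^\I\emb\G^\I$. The nonembeddings \eqref{known} concern the
cases where $\I$ is $\mathcal P(\omega)$ or is principal. In contrast, the
next theorem shows that the three models embed into each other when $\I$
consists of the arithmetical sets, or of the hyperarithmetical sets.

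\begin{theorem}\label{thm:ideals}
For a Turing ideal $\I$ the following are equivalent:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\B^\I\emb\K_2^\I$,
\item $\G^\I\emb\B^\I$,
\item $\G^\I\emb\K_2^\I$,
\item $\I$ is countable and closed under the Turing jump.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i) and (ii). Suppose that $F$ is an embedding as in
(i) or (ii). We prove~(iv).

Let $X\in\I$. Each of $\B^X$ and $\G^{X\oplus\cmp X}$ is listed by a
uniform sequence, so it is finitely generated by the proof of
Lemma~\ref{lem:uniform}. Hence for some $Y\in\I$, the map $F$ restricts
to an embedding $\B^X\emb\K_2^Y$ in case (i), and
$\G^{X\oplus\cmp X}\emb\B^Y$ in case~(ii). By Theorem~\ref{thm:main},
$X'\leq_T Y$, so $X'\in\I$.

Countability follows by the counting argument of \cite[Section~2]{LST}.
In case (i), let $u$ be the empty function, $w$ the zero function, and
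$a_X$ the characteristic function of~$X$. In case (ii), let
$u=\emptyset$, $w=\omega$, and $a_X=X\oplus\cmp X$. In both cases the
domain of $F$ has an element $d$, which searches for a difference, such
that $d\,a_Xa_Y$ equals $u$ if $X=Y$ and $w$ if $X\neq Y$. There is a pair
$(x,y)\in F(u)\setminus F(w)$, in case (i) because these are distinct
total functions, and in case (ii) by Lemma~\ref{lem:incomparable}.
Assign to each $X\in\I$ the use of the computation
$(F(d)F(a_X)F(a_X))(x)=y$. If $X$ and $Y$ are assigned the same use, then
$(F(d)F(a_X)F(a_Y))(x)=y$ by (U1), and so $X=Y$. As there are only
countably many uses, $\I$ is countable.

Finally we show that (iv) implies (iii). Choose a cofinal sequence
$X_0\leq_T X_1\leq_T\cdots$ in $\I$, and let $\A_n$ be the pca of sets
c.e.\ in~$X_n$. So $\G^\I$ is the increasing union of the~$\A_n$.
Define the {\em level\/} of $A\in\G^\I$ to be the least $n$ with
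$A\in\A_n$. Define its {\em code\/} to be $\la n,e\ra$, where $n$ is its
level and $e$ is its least index as a set c.e.\ in~$X_n$. Let $M_n$ be
the multiplication table of $\A_n$, that is, the set of triples
consisting of the codes of $A$, $B$, and $AB$, for $A,B\in\A_n$.
Each $M_n$ is arithmetical in $X_0\oplus\cdots\oplus X_n$, and hence
belongs to~$\I$. For $m\leq n$, the table $M_m$ consists of the triples in
$M_n$ whose first two codes have level at most~$m$.

For $A$ of level $n$, let $N(A)\in\K_2^\I$ be the code of $A$ followed by
the characteristic function of~$M_n$. Then $N$ is injective. A single
Turing functional computes $N(AB)$ from $N(A)$ and $N(B)$, as follows.
It takes the table $M_n$ for the larger of the two levels and looks up
the code $\la m,e\ra$ of $AB$. Since $m\leq n$, it can then compute $M_m$
from~$M_n$. So Lemma~\ref{lem:names} applies.
\end{proof}

\section{Embedding $\G^X$ into $\G^Y$}\label{sec:GG}

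We turn to the missing entry of Theorem~\ref{thm:table}. Let
\[
\Sp(X)=\{Y\mid\G^X\emb\G^Y\}.
\]
This class contains $X$ and is closed upward under $\leq_e$. By a
{\em cone\/} we mean a class of the form $\{Y\mid V\leq_e Y\}$. The rest
of the table suggests that $\Sp(X)$ is the cone above~$X$. However, the
names in Lemma~\ref{lem:family} reverse inclusion, and so $\G^X$ may be
embedded using only negative information about~$X$. We find that $\Sp(X)$
is a cone if and only if $X\leq_e X^\diamond$. By Andrews et
al.~\cite{cototal}, this condition holds if and only if $X$ has
{\em cototal degree}, meaning that $X\equiv_e A$ for some $A$ with
$A\leq_e\cmp A$.

The next lemma is modeled on the cone avoidance basis theorem
from~\cite{JS}.

\begin{lemma}\label{lem:avoid}
Suppose that $V_m\not\leq_e X^\diamond$ for all $m\in\omega$. Then there
is a $Y\in\Sp(X)$ such that $V_m\not\leq_e Y$ for all~$m$.
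\end{lemma}
\begin{proof}
We define consistent sets $\emptyset=E_0\subseteq E_1\subseteq\cdots$,
passing from $E_{2s+1}$ to $E_{2s+2}$ as in Lemma~\ref{lem:low}. To
define $E_{2s+1}$ for $s=\la m,e\ra$, consider
\[
C=\{n\mid\exists u\,(\la n,u\ra\in W_e\wedge
E_{2s}\cup D_u\text{ is consistent})\}.
\]
By Lemma~\ref{lem:conditions}(i) we have $C\leq_e X^\diamond$, so
$C\neq V_m$. If there is an $n\in C\setminus V_m$, take a witness $u$ for
it and let $E_{2s+1}=E_{2s}\cup D_u$. Then $n\in W_e\cdot T_X(Z)$ for
all $Z\in[E_{2s+1}]$. Otherwise let $E_{2s+1}=E_{2s}$. Then
$W_e\cdot T_X(Z)\subseteq C\subsetneq V_m$ for all $Z\in[E_{2s+1}]$.
In both cases $W_e\cdot T_X(Z)\neq V_m$ throughout $[E_{2s+1}]$.

Take $Z\in\bigcap_s[E_s]$ and let $Y=T_X(Z)$. No $V_m$ is enumeration
reducible to $Y$. Since $Z$ is interpolating for $X$,
Lemma~\ref{lem:family}(i) gives $Y\in\Sp(X)$.
\end{proof}

\begin{theorem}\label{thm:GG}
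For every $X$, exactly one of the following holds.
\begin{enumerate}[label={\rm (\roman*)}]
\item $X\leq_e X^\diamond$, and $\Sp(X)$ is the cone above $X$.
\item $X$ and $X^\diamond$ are incomparable under $\leq_e$, and $\Sp(X)$
is the union of the cones above $X$ and above $X^\diamond$.
\item $X^\diamond\notin\Sp(X)$, and $\Sp(X)$ is not a union of countably
many cones.
\end{enumerate}
In particular, $\Sp(X)$ is a cone if and only if $X$ has cototal degree.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:lower}(vi), $\Sp(X)$ is contained in the union of
the cones above $X$ and $X^\diamond$. If $X^\diamond\in\Sp(X)$, then it
equals this union. As $X^\diamond\not\leq_e X$, we are then in case (i)
or~(ii). Suppose instead that $X^\diamond\notin\Sp(X)$, and that $\Sp(X)$
contains the cones above $V_0,V_1,\ldots$. Then
$V_m\not\leq_e X^\diamond$ for all $m$, and Lemma~\ref{lem:avoid} gives a
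member of $\Sp(X)$ outside all these cones. So (iii) holds.
The three cases are clearly exclusive, and a union of two cones with
incomparable bases is not a cone.
\end{proof}

Every set of the form $A\oplus\cmp A$ falls under (i). We finish by
showing that the other two cases also occur. For (iii) we need the
following obstruction.

\begin{lemma}\label{lem:separation}
If $\G^X\emb\G^Y$, then any two disjoint sets $A,B\leq_e X$ have disjoint
supersets $P,Q\leq_e Y$.
\end{lemma}
\begin{proof}
This is trivial if $X\leq_e Y$. Otherwise the embedding $F$ satisfies
$F(\omega)\subsetneq F(\emptyset)$ by Proposition~\ref{prop:lower}(vi).
Then $F$ reverses inclusion: if $U\subseteq V$ in $\G^X$, and
$C\emptyset=U$ and $C\omega=V$ as in \eqref{switch}, then
$F(V)=F(C)F(\omega)\subseteq F(C)F(\emptyset)=F(U)$.

Fix $x\in F(\emptyset)\setminus F(\omega)$. By \eqref{binary} there is an
$H\in\E$ such that $HUV$ equals $\emptyset$ if $U\cap V=\emptyset$ and
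$\omega$ otherwise. Then $x\in F(H)F(A)F(B)$, so there are finite sets
$D\subseteq F(A)$ and $D'\subseteq F(B)$ with $x\in F(H)DD'$. Let
\[
P=\{n\mid D\subseteq F(\{n\})\},\qquad
Q=\{n\mid D'\subseteq F(\{n\})\}.
\]
Then $P,Q\leq_e Y$ by Lemma~\ref{lem:uniform}. Since $F$ reverses
inclusion, $A\subseteq P$ and $B\subseteq Q$. If $n\in P\cap Q$, then
$x\in F(H)F(\{n\})F(\{n\})=F(\omega)$, contrary to the choice of~$x$.
\end{proof}

An element $g$ of $2^\omega$ or $3^\omega$ is {\em $2$-generic\/} if for
every $\Sigma^0_2$ set $S$ of strings, some initial segment of $g$ either
lies in $S$ or has no extension in~$S$. Skips of generic sets are studied
in~\cite{cototal}; we prove directly what we need about them. Put
$X^*=\cmp X\oplus\cmp{\emptyset'}$. Then $X^*\leq_e X^\diamond$ for
every~$X$. The sets enumeration reducible to $\cmp{\emptyset'}$ are the
$\Sigma^0_2$ sets, and so the sets enumeration reducible to $X^*$ are
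those of the form $\Gamma\cdot\cmp X$ with $\Gamma$ a $\Sigma^0_2$ set.

\begin{proposition}
If $X$ is $2$-generic, then case {\rm (ii)} of Theorem~\ref{thm:GG}
holds.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:low}, let $Z$ be interpolating for $\emptyset$ with
$T_\emptyset(Z)\leq_T\emptyset'$. In particular $Z\leq_T\emptyset'$.
We claim that for all $a$ and $k$,
\begin{equation}\label{generic}
W_aX\subseteq Z_k\iff
W_a\cmp D\subseteq Z_k\text{ for some finite }D\subseteq\cmp X.
\end{equation}
From right to left this is monotonicity. Conversely, if
$W_aX\subseteq Z_k$, then the $\Sigma^0_2$ set
$\{\tau\mid W_a\cdot\tau^{-1}(1)\not\subseteq Z_k\}$ contains no initial
segment of~$X$. So some initial segment $\sigma$ has no extension in it.
The extensions $\sigma1^m$ show that $D=\sigma^{-1}(0)$ is as required.

Suppose that $(W_aX)(W_bX)\subseteq Z_k$. Applying \eqref{generic} to the
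enumeration operator $V\mapsto(W_aV)(W_bV)$, we find a finite
$D\subseteq\cmp X$ with $(W_a\cmp D)(W_b\cmp D)\subseteq Z_k$. The two
factors are c.e.\ and contain $W_aX$ and $W_bX$ respectively. Since $Z$
is interpolating for $\emptyset$, it follows that $Z$ is interpolating
for~$X$. The relation $W_a\cmp D\subseteq Z_k$ is computable in
$T_\emptyset(Z)$, as is the relation $Z_iZ_j\subseteq Z_k$. So
\eqref{generic} gives $T_X(Z)\leq_e X^*\leq_e X^\diamond$, and
$X^\diamond\in\Sp(X)$ by Lemma~\ref{lem:family}(i).

It remains to show that $X\not\leq_e X^\diamond$. Since $n\notin W_aX$ if
and only if $W_aX\subseteq Z_{2n}$, we have
$X^\diamond\leq_m T_X(Z)\leq_e X^*$. So if $X\leq_e X^\diamond$, then
$X=\Gamma\cmp X$ for a $\Sigma^0_2$ set~$\Gamma$. The strings $\tau$ such
that $\Gamma\cdot\tau^{-1}(0)$ meets $\tau^{-1}(0)$ form a $\Sigma^0_2$
set that contains no initial segment of~$X$. Let $\sigma$ be an initial
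segment with no extension in this set, and let $V\supseteq\cmp X$ be the
cofinite set of zeros of $\sigma0^\omega$. Then $\Gamma V$ is disjoint
from~$V$. So $X\subseteq\Gamma V$ is finite, which is impossible for a
$2$-generic set.
\end{proof}

\begin{proposition}
Let $g\in3^\omega$ be $2$-generic, let $A=g^{-1}(0)$ and $B=g^{-1}(1)$,
and let $X=A\oplus B$. Then case {\rm (iii)} of Theorem~\ref{thm:GG}
holds.
\end{proposition}
\begin{proof}
For $\tau\in3^{<\omega}$ put
\[
\tau^+=\{2n+i\mid i<2\wedge\tau(n)=i\},\qquad
\tau^-=\{x\mid x<2|\tau|\}\setminus\tau^+.
\]
As $\tau$ ranges over the initial segments of $g$, the union of the
$\tau^+$ is $X$ and the union of the $\tau^-$ is $\cmp X$.

We claim that $n\notin W_aX$ if and only if there is a finite
$D\subseteq\cmp X$ such that
\begin{equation}\label{skip}
\forall\tau\,(\tau^+\cap D=\emptyset\Longrightarrow n\notin W_a\tau^+).
\end{equation}
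Given such a $D$, applying \eqref{skip} to the initial segments of $g$
shows that $n\notin W_aX$. Conversely, if $n\notin W_aX$, then by
genericity $g$ has an initial segment $\sigma$ such that
$n\notin W_a\rho^+$ for every extension $\rho$ of~$\sigma$. Let
$D=\sigma^-$. If $\tau^+\cap D=\emptyset$, let $\rho$ be $\sigma$ followed
by the entries of $\tau$ in positions $\geq|\sigma|$. Then
$\tau^+\subseteq\rho^+$, so $n\notin W_a\tau^+$. This proves the claim.
Since \eqref{skip} is a $\Pi^0_1$ condition, we conclude that
$X^\diamond\leq_e X^*$.

Suppose that $X^\diamond\in\Sp(X)$. By Lemma~\ref{lem:separation} there
are $\Sigma^0_2$ sets $\Gamma$ and $\Delta$ such that
$\Gamma\cmp X\supseteq A$ and $\Delta\cmp X\supseteq B$ are disjoint.
By genericity, $g$ has an initial segment $\sigma$ such that
$\Gamma\tau^-\cap\Delta\tau^-=\emptyset$ for every extension $\tau$
of~$\sigma$. Let $V=\bigcup_m(\sigma2^m)^-$. Then $V$ is cofinite,
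$\cmp X\subseteq V$, and $\Gamma V\cap\Delta V=\emptyset$. So $\Gamma V$
is a $\Sigma^0_2$ set that contains the infinite set $A$ and is disjoint
from~$B$. But the strings that take the value $1$ somewhere on $\Gamma V$
form a dense $\Sigma^0_2$ set. This set must contain an initial segment
of $g$, so $B$ meets $\Gamma V$, a contradiction.
\end{proof}

Thus no condition of the kind found in the other fifteen entries can
complete the table of Theorem~\ref{thm:table}. We have not found an
explicit description of $\Sp(X)$ in case~(iii). In particular, we do not
know whether every $Y\in\Sp(X)$ with $X\not\leq_e Y$ satisfies
$T_X(Z)\leq_e Y$ for some $Z$ that is interpolating for~$X$.

\end{document}
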